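\documentclass{article}
\usepackage[a4paper, top=3cm, left=3cm, right=3cm, bottom=3.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\osb}{[\![}
\newcommand{\csb}{]\!]}
\newcommand{\orb}{(\!(}
\newcommand{\crb}{)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
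\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{Fuchs' theorem in positive characteristic for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"urnsinn and Hauser solved linear differential equations with a regular singularity in characteristic $p$ by power series in $x$ and in countably many iterated logarithms $z_i$. We remove the regularity assumption. Exponential factors and tame ramification, the classical remedy, suffice for all equations of order $n$ exactly when $n<p$. In contrast, one wild ramification of degree $p$ gives every equation a full basis of solutions without exponential factors. Iterating it, we obtain an explicit differential field in which all linear equations are solvable, and whose separable closure is differentially closed.

If the coefficients are algebraic, we show that the normalized solutions become algebraic when $z_{k+1},z_{k+2},\ldots$ are set to zero. This was known for order one and was posed as a problem for higher order by F\"urnsinn, Hauser and Kawanoue. In their setting we determine the resulting field extensions and obtain the sharp degree bound $p^{n(k+1)}$. The algebraicity extends to non-linear systems.
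\end{abstract}

\section{Introduction}

Consider a linear differential equation
\begin{equation}\label{eq:deq}
Ly=a_n\delta^ny+\ldots+a_1\delta y+a_0y=0,\qquad \delta=x\partial=x\frac{d}{dx},
\end{equation}
with Laurent series coefficients and an arbitrary singularity at $0$. Over the complex numbers its formal solutions obey four rules \cite{Fuc66,Fab85,vdPS03}:
\begin{enumerate}[(i)]
\item The solutions built from terms $x^\rho f(x)\log(x)^i$ form a space whose dimension is the degree of the indicial polynomial. They contain a full basis precisely when the singularity is regular.
\item The remaining solutions appear after a ramification $x=u^m$, once exponential factors are admitted. This is Fabry's theorem.
\item These factors cannot be avoided, because an irregular singularity stays irregular under every substitution $x=\phi(u)$.
\item Even for polynomial coefficients, the series $f$ are algebraic only in exceptional cases.
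\end{enumerate}

Now let the ground field $\kk$ be algebraically closed of characteristic $p>0$. Honda \cite{Hon81} and Dwork \cite{Dwo90} solved equations with nilpotent $p$-curvature by adjoining finitely many logarithms, subject to $\partial z_1=1/x$ and $\partial z_{i+1}=\partial z_i/z_i$. F\"urnsinn and Hauser use all of them, together with symbols $t^\rho$ satisfying $\delta t^\rho=\rho t^\rho$, and form
\[
\KK=\kk(z_1,z_2,\ldots)\orb x\crb,\qquad \RR=\bigoplus_{\rho\in\kk}t^\rho\KK .
\]
Their main theorem \cite[Thm.~3.17]{FH23} says that, for a \emph{regular} singularity, the solutions of \eqref{eq:deq} in $\RR$ form an $n$-dimensional space over the constants.

They raise two questions. The first \cite[\S4.4]{FH23} asks for a ring $\wt\RR\supseteq\RR$ that also solves all irregular equations, and for a proof that $\RR$ suffices only in the regular case. They suggest adapting Merkl's construction of exponential factors \cite{Mer22}. The second \cite[Problem~4.2]{FH23} concerns the \emph{projections}
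\[
\pi_k(y)=y\vert_{z_{k+1}=z_{k+2}=\cdots=0}
\]
of the solutions, and asks when $\pi_0(y)$ is algebraic. With Kawanoue they proved that a regular equation of order one, with algebraic coefficients and local exponent $0$, has a solution all of whose projections are algebraic \cite[Thm.~1.2]{FHK24}. The case of higher order is their Problem~1.1. We know of no further progress on either question.

We answer both, for all orders and all primes. The four rules take the following form.
\begin{enumerate}[(i)]
\item The solutions in $\RR$ form a space whose dimension is again the degree of the indicial polynomial. So $\RR$ contains a full basis if and only if the singularity is regular (Theorem~\ref{thm:count}).
\item Exponential factors and ramifications $x=u^m$ with $p\nmid m$ solve all equations of order $n$ if and only if $n<p$ (Theorem~\ref{thm:fabry}).
\item Exponential factors can always be avoided. After the substitution $x=u^p+u^N$, where $N>p$ and $p\nmid N$, the number of independent solutions in the ring $\RR$ formed with $u$ equals the number of slopes of $L$ that are at most $N/p-1$ (Theorem~\ref{thm:wild}). Such substitutions combine into one differential field $\wt\KK\supseteq\KK$. Every linear equation with coefficients in $\wt\KK$ has a full basis of solutions in $\wt\KK$ (Theorem~\ref{thm:closure}).
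\item If the coefficients lie in a field $F$ algebraic over $\kk(x)$, the normalized solutions \emph{always} have algebraic projections. In the setting of \cite{FHK24}, that is, for a regular singularity with exponents in $\F_p$, the projections $\pi_k(y)$ lie in an explicit extension of $F(z_1,\ldots,z_k)$ of degree at most $p^{n(k+1)}$ (Theorem~\ref{thm:alg}). The bound on this extension is attained for all $n$, $k$ and $p$.
\end{enumerate}
The last two items have non-linear counterparts. The separable closure of $\wt\KK$ is differentially closed (Theorem~\ref{thm:dcf}), and the normalized solution of an algebraic system $y'=G(x,y)$ has algebraic projections (Theorem~\ref{thm:nonlinear}).

\begin{ex}
(a) The equation $y'=-y/x^2$ of $e^{1/x}$ has no non-zero solution in $\RR$. The substitution $x=u^p+u^{2p+1}$ turns it into the non-singular equation $dy/du=-y/(1+u^{p+1})^2$.

(b) The equation $\delta^py=y/x$ has no non-zero solution of Fabry's shape. After $x=u^p+u^{p+1}$ it is regular singular, with indicial polynomial $s^p-s-1$.
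\end{ex}

The proof of (iv) starts from the observation that the partial derivatives $\partial/\partial z_i$ can be recovered from $\partial$ by solving Artin--Schreier equations. A solution of one ordinary equation therefore satisfies a whole system of partial differential equations with algebraic coefficients. Unlike the original equation, this system passes to the projections, and linear algebra then computes them.

Several ingredients come from earlier work. Item (i) is a short step from the normal form theorem \cite[Thm.~3.16]{FH23}, and we include a direct proof. The normalization of solutions and the iterated Artin--Schreier series are taken from \cite{FHK24}, where these series describe the exponential function. Splitting an equation along the eigenvalues of its $p$-curvature is van der Put's method \cite{vdP95,vdP96}, and (ii) is an application of it. The projectors of Section~\ref{sec:alg} are logarithmic versions of the one in Katz's proof of Cartier's theorem \cite[\S5]{Kat70}.

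\medskip
{\bf Structure of the paper.} Section~\ref{sec:R} counts the solutions in $\RR$ and relates their number to the $p$-curvature. Section~\ref{sec:irr} treats irregular singularities, first with exponential factors and then with wild ramification, and constructs $\wt\KK$. Section~\ref{sec:alg} proves the algebraicity theorem. Section~\ref{sec:app} shows that its bound is sharp, turns to non-linear equations, and lists what remains open.

\section{Solutions without ramification}\label{sec:R}

\subsection{Constructions with differential operators}

{\bf The rings.} On $\KK$ we have $\delta=x\frac{\partial}{\partial x}+\theta$, where
\[
\theta=\sum_{l\geq1}\frac1{z_1\cdots z_{l-1}}\frac{\partial}{\partial z_l}
\]
acts on the coefficients in $\kk(z)=\kk(z_1,z_2,\ldots)$. The constants of $\KK$ are $\KK^p=\kk(z^p)\orb x^p\crb$. Those of $\RR$ form the field $\CC=\bigoplus_{\rho\in\F_p}t^\rho x^{-\rho}\KK^p$, of degree $p$ over $\KK^p$ \cite[Prop.~3.3]{FH23}. In exponents of $x$, elements of $\F_p$ are represented by $0,\ldots,p-1$. A \emph{full basis} of an equation of order $n$ consists of $n$ solutions that are linearly independent over the constants.

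\medskip
{\bf Exponents and slopes.} Put $\DD=\kk\orb x\crb[\delta]$ and let $L=\sum_{j=0}^na_j\delta^j\in\DD$ with $a_n\neq0$. Write $L=\sum_{i\geq\tau}x^iL_i(\delta)$ with $L_i\in\kk[s]$ and $L_\tau\neq0$. Then $\chi_L=L_\tau$ is the \emph{indicial polynomial}. Its roots $\rho$ are the \emph{local exponents}, with multiplicities $m_\rho$. For a product one has
\begin{equation}\label{eq:product}
\chi_{ML}(s)=\chi_M(s+\tau)\,\chi_L(s).
\end{equation}
We call $L$ \emph{regular} if $\deg\chi_L=n$, that is, if all $a_j/a_n$ lie in $\kk\osb x\csb$.

For real $r\geq0$ let $n_L(r)$ be the largest $j$ for which $\ord a_j-jr$ is minimal. This is the number of slopes $\leq r$ of the Newton polygon of $L$. We have $n_L(0)=\deg\chi_L$, and $n_L(r)=n$ if and only if $r$ is at least the largest slope
\[
\kappa=\max\Big(0,\ \max_{j<n}\frac{\ord a_n-\ord a_j}{n-j}\Big).
\]
For $a\in\kk\orb x\crb$ let $L^{[a]}$ be the image of $L$ under the automorphism $\delta\mapsto\delta+a$ of $\DD$.

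\medskip
{\bf Euler equations.} As in \cite{FHK24}, put $w_i=z_1^{p^{i-1}}\cdots z_{i-1}^pz_i$. Then $\theta w_i=(w_1\cdots w_{i-1})^{p-1}$, so $\PP=\kk[w_1,w_2,\ldots]$ is stable under $\theta$. If $j=\sum_{i\ge1} d_ip^{i-1}$ in base $p$, then
\[
\prod_i w_i^{d_i}=z^{j^*},\qquad j^*=(j,\lfloor j/p\rfloor,\lfloor j/p^2\rfloor,\ldots).
\]
The monomials $z^{j^*}$, $j\geq0$, form a basis of $\PP$ over $\kk[w^p]$ and of $\kk(z)$ over $\kk(z^p)$. The following is a variant of \cite[Lemma~3.4]{FH23}. It holds over any ground field of characteristic $p$.

\begin{lem}\label{lem:euler}
The derivation $\theta$ is locally nilpotent on $\kk(z)$. Let $q\in\kk[s]$ vanish to order exactly $m\geq0$ at $0$. Then $q(\theta)$ annihilates $z^{j^*}$ for $j<m$, and maps $\bigoplus_{j\geq m}\kk(z^p)z^{j^*}$ bijectively onto $\kk(z)$. The same holds with $\kk[w^p]$ and $\PP$ in place of $\kk(z^p)$ and $\kk(z)$.
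\end{lem}

\begin{proof}
Give $w_i$ the degree $p^{i-1}$. Then $z^{j^*}$ has degree $j$, and $\theta$ lowers degrees by one. Let $j>0$, and let $d_i$ be its lowest non-zero digit. Differentiating the factor $w_i^{d_i}$ of $z^{j^*}$ gives $d_iz^{(j-1)^*}$. Differentiating a later factor gives a monomial divisible by $w_i^p$. Hence
\[
\theta z^{j^*}\in d_iz^{(j-1)^*}+\sum_{l<j-1}\kk[w^p]z^{l^*}.
\]
This triangular form gives local nilpotence and the assertions for $q=s^m$. In general $q(\theta)=U(\theta)\theta^m$ with $U(0)\neq0$, and $U(\theta)$ is bijective by local nilpotence.
\end{proof}

\subsection{Fuchs' criterion}

Every $f\in\KK$ is a unique $x$-adically convergent sum
\[
f=\sum_{\rho\in\F_p}\sum_{j\geq0}\langle f\rangle_{\rho,j}\,x^\rho z^{j^*},\qquad \langle f\rangle_{\rho,j}\in\KK^p.
\]
Let $\Lambda$ be the set of pairs $(\rho,j)$ where $\rho\in\F_p$ is a local exponent of $L$ and $0\leq j<m_\rho$.

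\begin{thm}[Solutions in $\RR$]\label{thm:count}
Let $L\in\DD$ be any non-zero operator.

(a) The map $y\mapsto(\langle y\rangle_\lambda)_{\lambda\in\Lambda}$ is a $\KK^p$-linear isomorphism from the space of solutions of $Ly=0$ in $\KK$ onto $(\KK^p)^\Lambda$. The preimages $y_\lambda$ of the unit vectors lie in $\PP\osb x\csb$.

(b) The solutions in $\RR$ form a $\CC$-vector space of dimension $\deg\chi_L$. In particular, $\RR$ contains a full basis if and only if $L$ is regular.
\end{thm}

\begin{proof}
(a) A series $y=\sum f_kx^k$ is a solution if and only if
\[
\chi_L(k+\theta)f_k=-\sum_{i\geq1}L_{\tau+i}(k-i+\theta)f_{k-i}\qquad\text{for all }k.
\]
Suppose the $f_l$ with $l<k$ are given, and let $\rho$ be the residue of $k$ modulo $p$. By Lemma~\ref{lem:euler}, this equation has exactly one solution $f_k$ with prescribed coordinates along the $z^{j^*}$, $j<m_\rho$. It lies in $\PP$ if the data do. This proves (a).

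(b) We have $L(t^\rho f)=t^\rho L^{[\rho]}f$ and $\chi_{L^{[\rho]}}(s)=\chi_L(s+\rho)$. By (a), the solutions in $\RR$ have dimension $\sum_{\rho\in\kk}\sum_{c\in\F_p}m_{\rho+c}=p\deg\chi_L$ over $\KK^p$. Now divide by $[\CC:\KK^p]=p$.
\end{proof}

Following \cite{FHK24}, we call the $y_\lambda$ the \emph{xeric solutions} of $L$. They are the solutions produced by the algorithm of \cite{FH23}; see \cite[\S2]{FHK24}.

\subsection{The $p$-curvature}

The operator $\psi=\delta^p-\delta=x^p\partial^p$ is central in $\DD$ and acts on $\KK$ as $\theta^p-\theta$. The \emph{$p$-curvature} of $L$ is the action of $\psi$ on $\DD/\DD L$. Let $A$ and $\Psi$ be the matrices whose rows express $\delta\cdot\delta^l$ and $\psi\cdot\delta^l$, for $0\le l<n$, in the basis $1,\delta,\ldots,\delta^{n-1}$ of this module. Since $\psi$ and $\delta$ commute, $\delta(\Psi)=A\Psi-\Psi A$. It follows that $P_L(T)=\det(T-\Psi)$ has coefficients in $\kk\orb x^p\crb$. We denote its roots by $\xi_1,\ldots,\xi_n$ and extend $\ord$ to the algebraic closure of $\kk\orb x\crb$.

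\begin{lem}\label{lem:factor}
Let $d$ be the number of $i$ with $\ord\xi_i>0$. Then $L$ has a regular right factor $L'$ of order $d$, with exponents in $\F_p$, which has the same solutions in $\KK$ and the same xeric solutions as $L$. In particular $d=|\Lambda|$. If $L$ has coefficients algebraic over $\kk(x)$, so has $L'$.
\end{lem}

\begin{proof}
Write $P_L=\mu\nu$, where the monic polynomial $\mu$ collects the roots of positive order. Both factors have coefficients in the complete field $\kk\orb x^p\crb$, so $\mu(\psi)$ is central. Define a monic operator $L'$ by $\DD L'=\DD L+\DD\mu(\psi)$. Then $\DD/\DD L'$ is the cokernel of $\mu(\psi)$ on $\DD/\DD L$, so $L'$ has order $d$. The operator $\mu(\psi)$ is regular with indicial polynomial $(s^p-s)^d$. By \eqref{eq:product}, its right factor $L'$ is regular with exponents in $\F_p$.

Let $y\in\KK$ solve $Ly=0$. By Cayley--Hamilton, $\nu(\psi)\mu(\psi)y=0$. The polynomial $\nu/\nu(0)$ has coefficients in $\kk\osb x\csb$ and constant term $1$. So $\nu(\psi)/\nu(0)$ acts on the lowest coefficient of a series as $q(\theta)$ for some $q$ with $q(0)=1$, and is injective by Lemma~\ref{lem:euler}. Therefore $\mu(\psi)y=0$, and $L'y=0$.

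Thus $L$ and $L'$ have the same solutions in $\KK$, and $d=|\Lambda|$ by Theorem~\ref{thm:count}. As $\chi_{L'}$ divides $\chi_L$, both operators have the same set $\Lambda$, hence the same xeric solutions. Finally, if $L$ has algebraic coefficients, then so have $P_L$ and $\mu$, and $L'$ is computed from $L$ and $\mu(\psi)$ by the Euclidean algorithm.
\end{proof}

\section{Irregular singularities}\label{sec:irr}

A \emph{ramification} is a substitution $x=\phi(u)$ with $\phi\in u\kk\osb u\csb$ and $\phi'\neq0$. Put
\[
\delta_u=u\frac{d}{du},\qquad h=\frac{u\phi'}{\phi}\in\kk\osb u\csb,\qquad r(\phi)=\frac{\ord_uh}{\ord_u\phi}.
\]
Then $\delta=h^{-1}\delta_u$, and $L$ becomes an operator $L^\phi\in\kk\orb u\crb[\delta_u]$. A subscript $u$, as in $\KK_u$ or $\RR_u$, indicates that a ring is formed with the variable $u$ and its own logarithms $\zeta_1,\zeta_2,\ldots$ We have $r(\phi)=0$ exactly when $\phi$ is \emph{tame}, that is, when $p\nmid\ord_u\phi$.

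\subsection{Exponential factors}

For $a\in\kk[x^{-1}]$ let $\e(a)$ be a symbol, with $\e(a)\e(b)=\e(a+b)$ and $\delta\e(a)=a\,\e(a)$. It stands for $\exp(\int a\,dx/x)$. The ring
\[
\EE=\bigoplus_{a\in\kk[x^{-1}]}\e(a)\KK
\]
contains $\RR$ via $t^\rho=\e(\rho)$. Its field of constants is still $\CC$, because by Theorem~\ref{thm:count} the equation $(\delta+a)f=0$ has a non-zero solution in $\KK$ only for $a\in\F_p$.

\begin{thm}[The range of Fabry's theorem]\label{thm:fabry}
Let $L\in\DD$ have order $n$.

(a) The $\CC$-dimension of the space of solutions in $\EE$ is the number of $i$ such that $\ord(\xi_i-b)>0$ for some $b\in\kk[x^{-p}]$.

(b) If $n<p$, there is an $m$ prime to $p$ such that, after $x=u^m$, the equation has a full basis in $\EE_u$.

(c) If $n\geq p$, assertion (b) fails for $L=\delta^{n-p}(\delta^p-x^{-1})$.
\end{thm}

\begin{proof}
(a) We have $L(\e(a)f)=\e(a)L^{[a]}f$. Jacobson's formula $(\delta+a)^p=\delta^p+a^p+\delta^{p-1}(a)$ gives $\psi^{[a]}=\psi+\xi(a)$, where for $a=\sum_{k\geq0}c_kx^{-k}$
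\[
\xi(a)=a^p+\delta^{p-1}(a)-a=\sum_{k\geq0}(c_k^p-c_{pk})x^{-pk}.
\]
So the $p$-curvature of $L^{[a]}$ has the eigenvalues $\xi_i-\xi(a)$. By Lemma~\ref{lem:factor}, the $\KK^p$-dimension of the space of solutions in $\e(a)\KK$ is the number of $i$ with $\ord(\xi_i-\xi(a))>0$. Solving for the $c_k$ by descending induction shows that the additive map $\xi:\kk[x^{-1}]\to\kk[x^{-p}]$ is surjective with kernel $\F_p$. Each $i$ admits at most one $b$, and is then counted for exactly $p$ values of $a$. Division by $[\CC:\KK^p]=p$ gives (a).

(b) The splitting field of $P_L$ over $\kk\orb x^p\crb$ is a Galois extension whose degree $m$ divides $n!$. It is therefore tame, and equals $\kk\orb u^p\crb$ with $u^m=x$. Since $\delta_u^p-\delta_u=m\psi$, the $p$-curvature of $L^\phi$ has the eigenvalues $m\xi_i\in\kk\orb u^p\crb$. Now apply (a).

(c) Let $x=u^m$ with $p\nmid m$, and let $a\in\kk[u^{-1}]$ have a pole of order $k\geq0$. Ramification and the twist by $a$ turn $m(\delta^p-x^{-1})$ into
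\[
\delta_u^p+\big(a^p+\delta_u^{p-1}(a)-mu^{-m}\big).
\]
The bracket has a pole, since $pk\neq m$. So the indicial polynomial is constant, and $\delta^p-x^{-1}$ is injective on $\EE_u$. It embeds the solution space of $L$ into that of $\delta^{n-p}$, which has dimension at most $n-p$ by (a).
\end{proof}

\subsection{Wild ramification}

The derivative of a wild ramification can vanish to arbitrarily high order while its degree stays fixed. This elementary fact has no analogue in characteristic zero, and it replaces the exponential factors.

\begin{thm}[Solutions at an arbitrary singularity]\label{thm:wild}
Let $L\in\DD$ have order $n$ and largest slope $\kappa$, and let $\phi$ be a ramification.

(a) The solutions of $L^\phi y=0$ in $\RR_u$ form a space of dimension $n_L(r(\phi))$ over the constants. In particular, $\RR_u$ contains a full basis if and only if $r(\phi)\geq\kappa$.

(b) If $r(\phi)>\kappa$, then $L^\phi$ is regular with exponents in $\F_p$. Its xeric solutions form a full basis in $\kk[\zeta_1,\zeta_2,\ldots]\osb u\csb$.

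(c) For $\phi=u^p+u^N$ with $N>p$ and $p\nmid N$ one has $r(\phi)=N/p-1$. So a ramification of degree $p$ always suffices in (b), whereas for irregular $L$ no ramification of smaller degree gives a full basis in $\RR_u$.
\end{thm}

\begin{proof}
Put $\eta=\delta_u(h)/h\in\kk\osb u\csb$. Its constant term $c$ is the residue of $\ord_uh$ modulo $p$. By induction,
\[
\delta^j=h^{-j}\,(\delta_u-(j-1)\eta)\cdots(\delta_u-\eta)\,\delta_u .
\]
Moreover $\ord_u(a_j(\phi)h^{-j})=\ord_u\phi\cdot(\ord a_j-j\,r(\phi))$. Let $J$ be the set of $j$ for which this number is minimal. The indicial polynomial of $L^\phi$ is a linear combination, with non-zero coefficients, of the polynomials $\prod_{i<j}(s-ic)$ for $j\in J$. Its degree is $\max J=n_L(r(\phi))$, and (a) follows from Theorem~\ref{thm:count}. If $r(\phi)>\kappa$, then $J=\{n\}$ and the exponents are $0,c,\ldots,(n-1)c$. This gives (b). In (c) we have $h=Nu^{N-p}/(1+u^{N-p})$, and ramifications of degree less than $p$ are tame.
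\end{proof}

\subsection{The ramified closure $\wt\KK$}

To gather all solutions in one field we have to express the logarithms of $x$ by those of $u$. This is done by deforming the Frobenius map. By Lemma~\ref{lem:euler}, $\delta_u$ has a continuous additive right inverse $S_u$ on $\KK_u$ which preserves each $u^k\kk(\zeta)$.

\begin{lem}\label{lem:embed}
Let $\phi=u^p+u^N$ with $N>p$ and $p\nmid N$. There is an embedding of $\kk$-algebras $\iota:\KK\to\KK_u$ with $\iota(x)=\phi$ and $\iota(z_i)\equiv\zeta_i^p\bmod u$, such that for all $f\in\KK$
\[
\ord_u\iota(f)=p\ord_xf,\qquad \delta_u\iota(f)=h\,\iota(\delta f).
\]
\end{lem}

\begin{proof}
Define recursively
\[
Z_i=\zeta_i^p+S_u\Big(\frac{h}{Z_1\cdots Z_{i-1}}\Big).
\]
Since $\ord_uh>0$, each $Z_i$ is a unit of $\kk(\zeta)\osb u\csb$ congruent to $\zeta_i^p$. The $\zeta_i^p$ are algebraically independent, so $z_i\mapsto Z_i$ sends the non-zero elements of $\kk(z)$ to units. Put $\iota(\sum f_kx^k)=\sum f_k(Z)\phi^k$. This is a ring homomorphism that multiplies orders by $p$. Both sides of the last formula are continuous $\kk$-derivations along $\iota$, and they agree on $x$ and on all $z_i$. Hence they are equal.
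\end{proof}

Set $x_0=x$ and define successive ramifications by
\[
x_j=x_{j+1}^p+x_{j+1}^{\,p^{j+1}+1}.
\]
Lemma~\ref{lem:embed} gives a chain of differential fields $\KK=\KK_0\subseteq\KK_1\subseteq\ldots$, where $\KK_j=\KK_{x_j}$. Let $\wt\KK$ be their union. It carries the derivation $\partial=d/dx$ and a valuation $v$ extending $\ord_x$, and each $\KK_j$ is complete. On $\KK_j$ we have $\delta_{x_j}=H_j\delta$ with
\[
v(H_j)=\sum_{i=1}^{j}\frac{p^i+1-p}{p^i}=j-1+p^{-j}=:r_j .
\]
Hence $I_j(f)=S_{x_j}(xH_jf)$ is an additive right inverse of $\partial$ on $\KK_j$, and
\begin{equation}\label{eq:integral}
v(I_jf)\geq v(f)+j .
\end{equation}

\begin{thm}[One field for all equations]\label{thm:closure}
The field of constants of $\wt\KK$ is $\wt\KK^p$. Every linear differential equation with coefficients in $\wt\KK$ has a full basis of solutions in $\wt\KK$. For $L\in\DD$ such a basis exists in $\KK_j$ as soon as $r_j>\kappa$.
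\end{thm}

\begin{proof}
The constants of $\KK_j$ are $\KK_j^p$. Write the equation as a system $\partial Y=MY$. Choose $j$ so large that the entries of $M$ lie in $\KK_j$ and have valuation greater than $-j$. By \eqref{eq:integral}, the series $Y=\sum_{k\geq0}(I_j\circ M)^k(\mathrm{Id})$ converges over $\KK_j$. It solves the system, and it is invertible because the entries of $Y-\mathrm{Id}$ have positive valuation. The last assertion is Theorem~\ref{thm:wild}(b) for the composite ramification from $x$ to $x_j$.
\end{proof}

\begin{rem}
The ring $\wt\RR=\bigoplus_{\rho\in\kk}t^\rho\wt\KK$ contains $\RR$. Since every equation has an invertible fundamental matrix over $\wt\KK$, its solutions in $\wt\RR$ form a free module of rank $n$ over the constants. Together with Theorem~\ref{thm:count}(b), this answers the question of \cite[\S4.4]{FH23}.
\end{rem}

\section{Algebraicity of the solutions}\label{sec:alg}

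\subsection{Recovering the partial derivatives}

Put $z_0=x$ and $\theta_0=\partial$, and define continuous derivations of $\KK$ by
\[
\eps_i=z_i\frac{\partial}{\partial z_i}\quad(i\geq0),\qquad
\theta_i=\sum_{l\geq i}\frac1{z_i\cdots z_{l-1}}\frac{\partial}{\partial z_l}\quad(i\geq1),\qquad
\psi_i=z_i^p\theta_i^p\quad(i\geq0).
\]
Thus $\theta_1=\theta$ and $\psi_0=\psi$. Write $\OO_k=\kk[z_1,\ldots,z_k]\osb x\csb$ and $\widehat E_k=\kk(z_1,\ldots,z_k)\orb x\crb$. Both $\theta_{k+1}$ and $\psi_k$ annihilate $z_0,\ldots,z_k$, so they are $\widehat E_k$-linear. Finally, let
\[
\sigma(T)=T+T^p+T^{p^2}+\ldots,\qquad\text{so that}\qquad\sigma(T)-\sigma(T)^p=T.
\]

\begin{lem}\label{lem:partial}
For $i\geq0$ and $f\in\KK$ one has
\[
\eps_if=z_i\theta_if-\theta_{i+1}f,\qquad \theta_{i+1}f=-\sum_{j\geq0}\psi_i^{p^j}f,
\]
where the sum converges $x$-adically.
\end{lem}

\begin{proof}
The first formula is immediate from the definitions. From $\theta_iz_i=1$ we get
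\[
\psi_i=\prod_{c\in\F_p}(z_i\theta_i-c)=(z_i\theta_i)^p-z_i\theta_i.
\]
Now $z_i\theta_i=\eps_i+\theta_{i+1}$, the two summands commute, and $\eps_i^p=\eps_i$. Hence $\psi_i=\theta_{i+1}^p-\theta_{i+1}$, and
\[
\sum_{j<N}\psi_i^{p^j}f=\theta_{i+1}^{p^N}f-\theta_{i+1}f.
\]
By Lemma~\ref{lem:euler} over the ground field $\kk(z_1,\ldots,z_i)$, the derivation $\theta_{i+1}$ is locally nilpotent on $\kk(z)$. So $\theta_{i+1}^{p^N}f$ tends to $0$.
\end{proof}

\begin{lem}\label{lem:etale}
(a) Let $b_1,\ldots,b_d$ lie in an extension of a field $E$ of characteristic $p$ and satisfy equations $b_l=c_l+\sum_mc_{lm}b_m^p$ with $c_l,c_{lm}\in E$. Then $E(b_1,\ldots,b_d)$ is finite separable over $E$, of degree at most $p^d$.

(b) Let $f\in\widehat E_k$ be algebraic over $\kk(x,z_1,\ldots,z_k)$. Then $\eps_if\in\kk(x,z_1,\ldots,z_k,f)$ for $0\le i\leq k$.
\end{lem}

\begin{proof}
(a) The Jacobian matrix of the system is the identity, so the system defines an \'etale $E$-scheme. By B\'ezout's inequality it has at most $p^d$ geometric points.

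(b) Let $Q$ be the monic minimal polynomial of $f$. If $Q'\neq0$, apply $\eps_i$ to $Q(f)=0$ and solve for $\eps_if$. If $Q'=0$, the same computation and the minimality of $Q$ show that all $\eps_i$ annihilate the coefficients of $Q$. Then $Q$ is a $p$-th power, which is impossible.
\end{proof}

\subsection{The algebraicity theorem}

Let $F$ be a field with $\kk(x)\subseteq F\subseteq\kk\orb x\crb$, algebraic over $\kk(x)$, and let $L\in F[\delta]$ have order $n$. Suppose for the moment that $L$ is regular with exponents in $\F_p$. Then $A$ and $\Psi$ have entries in $F\cap\kk\osb x\csb$. The eigenvalues of $A(0)$ are the local exponents, so $\Psi(0)=A(0)^p-A(0)$ is nilpotent. Therefore the series
\[
B_1=-\sigma(\Psi),\qquad B_{i+1}=-\sigma(z_i^pB_i^p)\quad(i\geq1)
\]
converge $x$-adically. Indeed, $B_i$ is a power series in $\Psi$ without constant term and with coefficients in $\F_p[z_1,\ldots,z_{i-1}]$, and so $B_i$ has entries in $\OO_{i-1}$. Let $E_k\subseteq\widehat E_k$ be the field generated over $F(z_1,\ldots,z_k)$ by the entries of $B_1,\ldots,B_{k+1}$.

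An element $y\in\kk[z]\osb x\csb$ can be expanded as $y=\sum_\beta y_\beta z_{k+1}^{\beta_{k+1}}z_{k+2}^{\beta_{k+2}}\cdots$ with $y_\beta\in\OO_k$. We call the $y_\beta$ the \emph{$k$-coefficients} of $y$. The one with $\beta=0$ is the projection $\pi_k(y)$.

\begin{thm}[Algebraicity of the projections]\label{thm:alg}
Let $L\in F[\delta]$ have order $n$, and let $k\geq0$.

(a) The $k$-coefficients of the xeric solutions of $L$, and in particular their projections $\pi_k(y_\lambda)$, lie in a finite extension of $F(z_1,\ldots,z_k)$. No assumption on the singularity is needed.

(b) If $L$ is regular with exponents in $\F_p$, these coefficients generate exactly the field $E_k$ over $F(z_1,\ldots,z_k)$, and
\[
[E_k:F(z_1,\ldots,z_k)]\leq p^{n(k+1)}.
\]
\end{thm}

\begin{proof}
Assertion (a) follows from (b) applied to the factor $L'$ of Lemma~\ref{lem:factor}, whose coefficients lie in a finite extension of $F$. We prove (b) in five steps.

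\medskip
(i) \emph{The degree.} Put $E'=F$ if $k=0$, and $E'=E_{k-1}(z_k)$ otherwise. Let $1,\Psi,\ldots,\Psi^{d-1}$ be a basis of $F[\Psi]$, so that $d\leq n$. The algebra $\widehat E_k[\Psi]$ has the same basis over $\widehat E_k$. It is finite-dimensional, hence closed, and so contains $B_1,\ldots,B_{k+1}$. The matrix $B_{k+1}^p-B_{k+1}$ equals $\Psi$ if $k=0$ and $z_k^pB_k^p$ otherwise, so it lies in $E'[\Psi]$. The coordinates of $B_{k+1}$ thus satisfy a system as in Lemma~\ref{lem:etale}(a) over $E'$. Hence $[E_k:E']\leq p^n$, and the bound follows by induction on $k$.

\medskip
(ii) \emph{The partial differential equations.} Let $W=(\delta^ly_\lambda)$, with rows indexed by $0\leq l<n$ and columns by $\lambda\in\Lambda$. This is a square matrix over $\PP\osb x\csb$, and $\delta W=AW$, $\psi W=\Psi W$. As $\psi$ is $\widehat E_0$-linear, Lemma~\ref{lem:partial} gives $\theta_1W=B_1W$.

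Assume $\theta_iW=B_iW$. Since $\theta_i$ is $\widehat E_{i-1}$-linear, $\psi_iW=z_i^pB_i^pW$. Since $\psi_i$ is $\widehat E_i$-linear, Lemma~\ref{lem:partial} gives $\theta_{i+1}W=B_{i+1}W$. So this relation holds for all $i$, and we obtain
\begin{equation}\label{eq:pde}
\eps_iW=C_iW,\qquad C_0=A-B_1,\qquad C_i=z_iB_i-B_{i+1}\quad(i\geq1).
\end{equation}

\medskip
(iii) \emph{A linear equation for the projections.} Fix $N\geq k$ with $p^N\geq n$. View $\OO_N$ inside $\widehat E_k\osb z_{k+1},\ldots,z_N\csb$ and put
\[
\mathcal A=\OO_N\cap E_k\osb z_{k+1},\ldots,z_N\csb .
\]
By Lemma~\ref{lem:etale}(b), this ring is stable under $\eps_0,\ldots,\eps_N$. It contains the entries of $A$ and of $B_1,\ldots,B_{k+1}$. By induction it also contains those of $B_{i+1}$ for $k<i\leq N$, because the series defining $B_{i+1}$ converges $z_i$-adically as well. So $C_0,\ldots,C_N$ are matrices over $\mathcal A$.

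For $\lambda=(\rho,j)\in\Lambda$ write $x^\rho z^{j^*}=z_0^{\alpha_0}z_1^{\alpha_1}\cdots z_N^{\alpha_N}$. No further variables occur, since $j<n\leq p^N$. The operator
\[
\Pi_\lambda=\prod_{i=0}^N\big(1-(\eps_i-\alpha_i)^{p-1}\big)
\]
keeps the monomials in which $z_i$ has exponent congruent to $\alpha_i$ modulo $p$ for all $i\leq N$, and removes all others. For $y\in\kk[z]\osb x\csb$ this means
\begin{equation}\label{eq:projector}
\pi_N(\Pi_\lambda y)=\pi_N\big(\langle y\rangle_\lambda\,x^\rho z^{j^*}\big).
\end{equation}
By \eqref{eq:pde} we have $\eps_i(QW)=(\eps_iQ+QC_i)W$ for every matrix $Q$ over $\mathcal A$ and $i\le N$. Hence $\Pi_\lambda W=Q_\lambda W$ for some $Q_\lambda$ over $\mathcal A$. Let $M$ be the matrix whose row of index $\lambda$ is the first row of $Q_\lambda$. The first row of $W$ consists of the xeric solutions, and $\pi_N$ is an $\OO_N$-linear ring homomorphism. So \eqref{eq:projector} and the definition of the xeric solutions give
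\begin{equation}\label{eq:main}
M\cdot\pi_N(W)=\operatorname{diag}\big(x^\rho z^{j^*}\big)_{(\rho,j)\in\Lambda}.
\end{equation}
In particular, $M$ and $\pi_N(W)$ have non-zero determinant.

\medskip
(iv) \emph{The coefficients lie in $E_k$.} Choose an $E_k$-linear projection $\widehat E_k\to E_k$ and apply it coefficientwise to $\widehat E_k\osb z_{k+1},\ldots,z_N\csb$. The resulting map is $\mathcal A$-linear and fixes the right-hand side of \eqref{eq:main}. So it sends $\pi_N(W)$ to another solution of \eqref{eq:main}. Since $\det M\neq0$, it fixes $\pi_N(W)$. As $N$ can be arbitrarily large, all $k$-coefficients of $W$ lie in $E_k$.

\medskip
(v) \emph{They generate $E_k$.} Let $E\subseteq E_k$ be generated over $F(z_1,\ldots,z_k)$ by the $k$-coefficients of the $y_\lambda$. It is stable under $\eps_0,\ldots,\eps_k$ by Lemma~\ref{lem:etale}(b), hence also under $\delta$.

For $y\in\PP\osb x\csb$, the $k$-coefficient of index $\gamma$ of $\delta y$ is $\delta y_\gamma$ plus a linear combination, over $\kk(z_1,\ldots,z_k)$, of the $y_\beta$ with $\beta=\gamma+(1,\ldots,1,0,\ldots)$. Only finitely many of these are non-zero, because the monomials of $\PP$ satisfy $\beta_l\geq p\beta_{l+1}$. Hence all $k$-coefficients of $W$ lie in $E$.

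For $i\leq k$, equation \eqref{eq:pde} gives $\eps_i\pi_N(W)=C_i\pi_N(W)$, where $C_i$ has entries in $\widehat E_k$. Apply an $E$-linear projection $\widehat E_k\to E$ coefficientwise. Since $\det\pi_N(W)\neq0$, the projection fixes $C_i$. So $C_0,\ldots,C_k$ have entries in $E$, and then so have $B_1,\ldots,B_{k+1}$.
\end{proof}

\begin{cor}\label{cor:alg}
Let $L\in F[\delta]$ have order $n$ and an arbitrary singularity.

(a) The solution spaces of $L$ in $\RR$ and in $\EE$ have bases of elements $\e(a)y$, where $y\in\PP\osb x\csb$ has algebraic projections.

(b) After $x=u^p+u^N$, with $p\nmid N$ and $N>p(\kappa+1)$, there is a full basis in $\kk[\zeta]\osb u\csb$ whose $k$-th projections have degree at most $p^{n(k+1)}$ over $F(u,\zeta_1,\ldots,\zeta_k)$, for every $k$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:alg}(a) to the operators $L^{[a]}$, and Theorem~\ref{thm:alg}(b) to the operator $L^\phi$ of Theorem~\ref{thm:wild}.
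\end{proof}

\begin{rem}
If $L$ is defined over $\F_p$, the recursion in the proof of Theorem~\ref{thm:count} shows that its xeric solutions are defined over $\F_p$ too. So \cite[Problem~1.1]{FHK24} has a positive answer, and the answer to \cite[Problem~4.2]{FH23} is: in all cases.
\end{rem}

\section{Examples and applications}\label{sec:app}

\subsection{Examples}

\begin{ex}[The degree bound is sharp]\label{ex:sharp}
Let $c_1,\ldots,c_n\in\kk$ be linearly independent over $\F_p$, and take $L=(\partial-c_1)\cdots(\partial-c_n)$ and $F=\kk(x)$. The exponents are $0,\ldots,n-1$ modulo $p$. The matrix $\Psi$ is diagonalizable over $F$, with eigenvalues $(c_lx)^p$. Define
\[
b_0(c)=c,\qquad b_{i+1}(c)=-\sigma\big(z_i^pb_i(c)^p\big).
\]
Each $b_i$ is additive and injective in $c\in\kk$. With $E_{-1}=\kk$, the field $E_k$ is generated over $E_{k-1}(z_k)$ by the elements $b_{k+1}(c_l)$, and
\[
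b_{k+1}(c)^p-b_{k+1}(c)=(z_kb_k(c))^p.
\]
Let $c$ be a non-zero $\F_p$-linear combination of the $c_l$. Modulo elements $g^p-g$ with $g\in E_{k-1}(z_k)$, the right-hand side equals $z_kb_k(c)$. This has a simple pole at $z_k=\infty$, so it is not itself of the form $g^p-g$. By Artin--Schreier theory, $[E_k:E_{k-1}(z_k)]=p^n$. Hence $E_k$ has degree exactly $p^{n(k+1)}$ over $\kk(x,z_1,\ldots,z_k)$.
\end{ex}

\begin{ex}[The exponential function]
Let $\exp_p$ be the xeric solution of $y'=y$. Its projections are algebraic by \cite{FHK24}. Here $C_i=\eps_i\pi_k(\exp_p)/\pi_k(\exp_p)$ for $i\leq k$, so $\pi_k(\exp_p)$ alone generates $E_k$. By Example~\ref{ex:sharp} its degree is exactly $p^{k+1}$.

Write $\exp_p=\sum_\alpha f_\alpha(x)z^\alpha$. Theorem~\ref{thm:alg}(b) with $k=0$ shows that \emph{all} series $f_\alpha$ lie in the one field $\kk(\sigma(x))$. Since $C_0=\sigma(x)$, formula \eqref{eq:main} gives
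\[
\pi_0(\exp_2)=\frac1{1-\sigma(x)},\qquad\pi_0(\exp_3)=\frac1{1-x-\sigma(x)^2}.
\]
The second series satisfies the equation $x^3y^3+xy^2-y+1=0$ found experimentally in \cite[Ex.~4.1]{FH23}.
\end{ex}

\subsection{Non-linear equations}

{\bf Existence of solutions.} A differential field is \emph{differentially closed} if every finite system of differential polynomial equations and inequations over it that is solvable in some extension is solvable in the field itself. We use Wood's criterion \cite{Woo76}, as stated in \cite[\S1]{IL23}. A differential field $\Omega$ of characteristic $p$ is differentially closed if and only if its constants are $p$-th powers and the following holds. Whenever $f\in\Omega[Y_0,\ldots,Y_n]$ satisfies $\partial f/\partial Y_n\neq0$, and $g\in\Omega[Y_0,\ldots,Y_{n-1}]$ is non-zero, there is a $y\in\Omega$ with
\[
f(y,\partial y,\ldots,\partial^ny)=0,\qquad g(y,\partial y,\ldots,\partial^{n-1}y)\neq0.
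\]
For constructions of differentially closed fields in characteristic zero, compare \cite{LT20,Han26}.

\begin{thm}\label{thm:dcf}
The separable closure $\Omega$ of $\wt\KK$ is differentially closed.
\end{thm}

\begin{proof}
A finite subextension of $\Omega/\wt\KK$ has the form $\wt\KK(\alpha)$. By separability we may replace $\alpha$ by $(x^m\alpha)^p$ with $m$ large. Then $\alpha$ is a $p$-th power, and its minimal polynomial, of degree $d$ say, has coefficients of non-negative valuation. The derivation acts coordinatewise in the basis $1,\alpha,\ldots,\alpha^{d-1}$. Since the constants of $\wt\KK$ are $p$-th powers, so are those of $\Omega$.

Let $f$ and $g$ be given. Replace $f$ by an irreducible factor with $f_n:=\partial f/\partial Y_n\neq0$. Choose $a_0,\ldots,a_{n-1}\in\Omega$ at which $g$, the leading coefficient of $f$ in $Y_n$ and the discriminant of $f$ in $Y_n$ do not vanish. As $\Omega$ is separably closed, there is an $a_n\in\Omega$ such that $a=(a_0,\ldots,a_n)$ satisfies $f(a)=0$ and $f_n(a)\neq0$. Write
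\[
f(a+\eta)=f_n(a)\Big(\eta_n-\sum_{i<n}c_i\eta_i-Q(\eta)\Big),
\]
where the polynomial $Q$ has only terms of degree at least $2$.

Choose $\alpha$ as above so that all data lie in $\wt\KK(\alpha)$. The formula $|\sum f_i\alpha^i|=\max 2^{-v(f_i)}$ defines a submultiplicative ultrametric norm on this field. For large $j$, the space $V_j=\bigoplus_{i<d}\KK_j\alpha^i$ is a complete subring containing the data. Acting coordinatewise, $I_j$ is a right inverse of $\partial$ on $V_j$, of norm at most $2^{-j}$ by \eqref{eq:integral}.

Fix a real number $\gamma\geq2$ with $\gamma\geq2|c_i|$ for all $i$, and put $\|\eta\|=\max(\gamma|\eta_0|,\ldots,\gamma|\eta_{n-1}|,|\eta_n|)$. Choose $R>0$ so small that, on the ball $\|\eta\|\leq R$, the map $Q$ is $\frac12$-Lipschitz and $|g(a+\eta)-g(a)|<|g(a)|$. These choices do not depend on $j$. Now consider the self-map $\eta\mapsto\eta^+$ of $V_j^{n+1}$ given by
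\[
\eta_i^+=I_j(a_{i+1}-\partial a_i+\eta_{i+1})\quad(i<n),\qquad\eta_n^+=\sum_{i<n}c_i\eta_i+Q(\eta).
\]
For large $j$ it is $\frac12$-Lipschitz on the ball and sends $0$ into the ball. It therefore maps the ball into itself and has a fixed point $\eta$ there. The element $y=a_0+\eta_0$ satisfies $\partial^iy=a_i+\eta_i$ for $i\leq n$, and $f(a+\eta)=0\neq g(a+\eta)$.
\end{proof}

{\bf Algebraicity.} Let $Y=(Y_1,\ldots,Y_n)$. Call an element of $\OO_k\osb Y\csb$, or of its fraction field, \emph{algebraic} if it is algebraic over $\kk(x,z_1,\ldots,z_k,Y)$. As in Lemma~\ref{lem:etale}(b), partial derivatives of algebraic elements are algebraic. By a \emph{vector field} over $\OO_k$ we mean a derivation $\sum_lv_l\,\partial/\partial Y_l$ with all $v_l\in x\OO_k\osb Y\csb$. It is algebraic if all $v_l$ are. The $p$-th power of an algebraic vector field is again one.

\begin{lem}\label{lem:vector}
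If $V$ is an algebraic vector field, then so is $\sigma(V)=\sum_{j\ge0}V^{p^j}$.
\end{lem}

\begin{proof}
We may assume $V\neq0$. The vector field $V_j=V^{p^j}$ is divisible by $x^{p^j}$, so the sum converges. Work over the fraction field of $\OO_k\osb Y\csb$. Let $d$ be minimal such that $V_d=\sum_{i<d}c_iV_i$ for some $c_i$. Then $V_0,\ldots,V_{d-1}$ are linearly independent, and the $c_i$ are algebraic by Cramer's rule.

Suppose that $D=\sum_{i<d}b_iV_i$ commutes with $V$. Then $V(b_i)=0$ for all $i$. So all $V_j$ annihilate the $b_i$, and $D^p=\sum_{i<d}b_i^pV_{i+1}$ lies again in the span of $V_0,\ldots,V_{d-1}$. By induction all $V_j$ lie in this span. So does $\sigma(V)$, since membership is expressed by the vanishing of minors.

Write $\sigma(V)=\sum_{i<d}b_iV_i$. It commutes with $V$, and $\sigma(V)-\sigma(V)^p=V$ becomes
\[
b_0=1+c_0b_{d-1}^p,\qquad b_i=b_{i-1}^p+c_ib_{d-1}^p\quad(0<i<d).
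\]
By Lemma~\ref{lem:etale}(a), the $b_i$ are algebraic.
\end{proof}

\begin{thm}\label{thm:nonlinear}
Let $G\in\kk\osb x,Y\csb^n$ have algebraic components. The system $y'=G(x,y)$ has a unique solution $y\in(x\PP\osb x\csb)^n$ with $\langle y\rangle_{0,0}=0$. For every $k$, the components of $\pi_k(y)$ are algebraic over $\kk(x,z_1,\ldots,z_k)$.
\end{thm}

\begin{proof}
For $y=\sum_{m\geq1}f_mx^m$, the equation $\delta y=xG(x,y)$ expresses $(m+\theta)f_m$ in terms of $f_1,\ldots,f_{m-1}$. So existence and uniqueness follow from Lemma~\ref{lem:euler}.

Let $\ev$ denote the substitution $Y\mapsto y$, and put $D=\eps_0+\sum_lxG_l\,\partial/\partial Y_l$. Then $\delta\circ\ev=\ev\circ D$ on $\OO_0\osb Y\csb$. The derivation $V_0=D^p-D$ annihilates $x$ and is an algebraic vector field. It satisfies $\psi_0\circ\ev=\ev\circ V_0$. For $i\ge 0$ define
\[
\Theta_{i+1}=-\sigma(V_i),\qquad V_{i+1}=z_{i+1}^p\Theta_{i+1}^p .
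\]
By Lemma~\ref{lem:vector}, $V_i$ and $\Theta_{i+1}$ are algebraic vector fields over $\OO_i$.

Suppose $\psi_i\circ\ev=\ev\circ V_i$ on $\OO_i\osb Y\csb$. Lemma~\ref{lem:partial} gives $\theta_{i+1}\circ\ev=\ev\circ\Theta_{i+1}$ on this ring. Take $p$-th powers and multiply by $z_{i+1}^p$. Since $\psi_{i+1}$ is $\OO_{i+1}$-linear, we get $\psi_{i+1}\circ\ev=\ev\circ V_{i+1}$ on $\OO_{i+1}\osb Y\csb$. So these relations hold for all $i$.

It follows that $\eps_i\circ\ev=\ev\circ D_i$ on $\OO_k\osb Y\csb$ for $i\leq k$, where
\[
D_0=D-\Theta_1,\qquad D_i=\eps_i+z_i\Theta_i-\Theta_{i+1}\quad(i\geq1).
\]
Apply $\prod_{i=0}^k(1-D_i^{p-1})$ to the components of $Y$. This gives a vector $\Phi\in\OO_k\osb Y\csb^n$ with algebraic components and with $\Phi\equiv Y\bmod x$. As in \eqref{eq:projector},
\[
\Phi(x,z_1,\ldots,z_k,\pi_k(y))=\pi_k\Big(\prod_{i=0}^k(1-\eps_i^{p-1})\,y\Big)=\pi_k(\langle y\rangle_{0,0})=0.
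\]
The implicit function theorem holds for algebraic power series over any field \cite{Laf65}: if $\Phi(x,Y)$ is algebraic, $\Phi(0,0)=0$ and $\partial\Phi/\partial Y$ is invertible at the origin, then the unique power series solution of $\Phi=0$ without constant term is algebraic. Applied over $\kk(z_1,\ldots,z_k)$, it shows that $\pi_k(y)$ is algebraic.
\end{proof}

Singular systems $x^my'=G(x,y)$ are covered as well. The substitution $x=u^p+u^N$, with $N>\max(p,pm)$ and $p\nmid N$, brings them into the form of the theorem.

\subsection{Outlook}

The field $\wt\KK$ depends on a choice of ramifications, and we do not claim that it is minimal in any sense. It would be interesting to know whether there is a canonical choice.

For the unramified solutions of an irregular equation, the degree bound of Theorem~\ref{thm:alg}(b) holds over the field of definition of the factor $L'$. We have not determined the optimal bound over $F$ itself, and we have no degree bound in the non-linear case.

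Finally, the projections are algebraic for every equation with algebraic coefficients. Their algebraicity therefore cannot single out the equations with algebraic solutions in characteristic zero, and our results make no claim about the Grothendieck--Katz conjecture. The fields $E_k$ are finer invariants, and their dependence on $p$ remains to be studied.

\begin{thebibliography}{vdPS03}

\bibitem[Dwo90]{Dwo90} B.~Dwork, \emph{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990), 749--786.

\bibitem[Fab85]{Fab85} E.~Fabry, \emph{Sur les int\'egrales des \'equations diff\'erentielles lin\'eaires \`a coefficients rationnels}, Th\`ese, Paris, 1885.

\bibitem[FH23]{FH23} F.~F\"urnsinn and H.~Hauser, \emph{Fuchs' theorem on linear differential equations in arbitrary characteristic}, arXiv:2307.01712.

\bibitem[FHK24]{FHK24} F.~F\"urnsinn, H.~Hauser and H.~Kawanoue, \emph{On Abel's problem about logarithmic integrals in positive characteristic}, arXiv:2401.14154.

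\bibitem[Fuc66]{Fuc66} L.~Fuchs, \emph{Zur Theorie der linearen Differentialgleichungen mit ver\"anderlichen Coefficienten}, J. Reine Angew. Math. 66 (1866), 121--160.

\bibitem[Han26]{Han26} J.~E.~Hanson, \emph{A natural haystack of differentially closed fields}, arXiv:2606.28663.

\bibitem[Hon81]{Hon81} T.~Honda, \emph{Algebraic differential equations}, Symposia Mathematica XXIV, Academic Press, 1981, 169--204.

\bibitem[IL23]{IL23} K.~Ino and O.~Le\'on S\'anchez, \emph{Separably differentially closed fields}, arXiv:2302.11319.

\bibitem[Kat70]{Kat70} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Laf65]{Laf65} J.-P.~Lafon, \emph{S\'eries formelles alg\'ebriques}, C. R. Acad. Sci. Paris 260 (1965), 3238--3241.

\bibitem[LT20]{LT20} O.~Le\'on S\'anchez and M.~Tressl, \emph{Differentially large fields}, arXiv:2005.00888.

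\bibitem[Mer22]{Mer22} N.~Merkl, \emph{Formal solutions of irregular singular differential equations}, Master's thesis, University of Vienna, 2022.

\bibitem[vdP95]{vdP95} M.~van der Put, \emph{Differential equations in characteristic $p$}, Compositio Math. 97 (1995), 227--251.

\bibitem[vdP96]{vdP96} M.~van der Put, \emph{Reduction modulo $p$ of differential equations}, Indag. Math. 7 (1996), 367--387.

\bibitem[vdPS03]{vdPS03} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem[Woo76]{Woo76} C.~Wood, \emph{The model theory of differential fields revisited}, Israel J. Math. 25 (1976), 331--352.

\end{thebibliography}

\end{document}
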